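\documentclass[reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\rtg}{\mathrm{rt}(\mathsf{G})}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ad}{^{\dagger}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact strong matchgate designs in depth $\mco(k\log k+\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matchgate $k$-design reproduces the first $k$ moments of a uniformly random free-fermionic evolution. West, Cerezo and Larocca recently constructed strong $\varepsilon$-approximate matchgate $k$-designs on $n$ qubits in depth $\mco(k^2\rtg\log n\log(n/\varepsilon))$, where $\rtg$ is the routing number of the connectivity graph. Here we construct \emph{exact} strong matchgate $k$-designs in depth $\mco(\rtg(k\log k+\log n))$, without ancillae. Under all-to-all connectivity this depth is optimal whenever $2\le k=\mco(\log n/\log\log n)$, and is within a factor $\mco(\log k\log n)$ of optimal for all $2\le k\le n$. The circuits can then also be sampled in expected polynomial time. The construction alternates a Walsh--Hadamard transform of the Majoranas with random signed permutations and random rotations of small blocks. Only a constant number of operations on the whole system are needed, whatever the value of $k$.
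\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Designs stand in for Haar random unitaries in any protocol that uses the unitary a limited number of times, and the depth needed to generate them is a basic measure of the cost of quantum randomness. For the full unitary group this cost is now quite well understood. Approximate designs form in logarithmic depth on a line~\cite{SHH,LL}, and for $k=\mco(n)$ the depth can be made additive, $\mco(k\log k+\log(n/\varepsilon))$~\cite{LH}. Exact unitary designs exist in depth $\mco(k\log k\,\log(nk))$ under all-to-all connectivity, although that construction takes exponential classical time to sample~\cite{DCM}.

The matchgate group, which underlies fermionic classical shadows~\cite{Wan}, behaves differently. On a line, even its approximate 2-designs require linear depth~\cite{nogo,glue}, and linear depth already suffices to sample its Haar measure~\cite{Haar}. West, Cerezo and Larocca~\cite{WCL} showed that better connectivity removes this barrier. On a graph of routing number $\rtg$ they obtained strong relative error matchgate $k$-designs in depth
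\[
\mco\big(k^2\,\rtg\,\log n\,\log(n/\varepsilon)\big),
\]
and exact 3-designs in depth $\mco(\rtg\log n)$. They also proved the lower bounds $\Omega(\log n)$ and $\Omega(k/\log(nk))$ for ancilla-free circuits with $2\le k\le n$. This left a gap of a factor $\log n$ at every fixed $k\geq4$, and a quadratic gap in $k$.

In this work we close the first gap, reduce the second to logarithmic factors, and remove the approximation error. We obtain exact strong matchgate $k$-designs in depth
\[
\mco\big(\rtg\,(k\log k+\log n)\big).
\]
Under all-to-all connectivity the depth is sublinear for every $k=o(n/\log n)$, whereas the earlier bound is sublinear only for $k=o(\sqrt n/\log n)$.

As in Ref.~\cite{WCL}, we work one irreducible representation at a time, and we use the fermionic router of that paper. We replace its random walk by a circuit that randomises in two mutually unbiased bases, in the spirit of the unitary designs of Nakata et al.~\cite{NHKW}. Paying for the dependence on $k$ inside small blocks is familiar from Refs.~\cite{SHH,LL,LH}. The idea of making a design exact by reweighting its circuits appears in the work of Du, Cheng and Ma~\cite{DCM}; we prove a version with a hypothesis adapted to each representation, which also yields an efficient sampler. Our main technical contribution consists of three contraction estimates (Lemmas~\ref{lem:const}--\ref{lem:high}). Together they show that a single shallow circuit suppresses every relevant representation by a fixed power of its dimension.

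\section{Preliminaries}\label{sec:prelim}

Put $N=2n$, and let $c_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $c_{2j}=Z_1\cdots Z_{j-1}Y_j$ be the Jordan--Wigner Majoranas. The matchgate group is generated by the rotations $\exp(-\vartheta c_ac_{a'}/2)$. Each of its elements satisfies $Uc_aU\ad=\sum_{a'}g_{a'a}c_{a'}$ for some $g\in\SO(N)$, which determines $U$ up to a phase. We ignore phases, and describe ensembles by probability measures $\mu$ on $\SO(N)$. Such an ensemble is an \emph{exact strong $k$-design} if, for all $p+q=k$, the average of conjugation by $U^{\otimes p}\otimes\overline U{}^{\otimes q}$ equals its Haar average. This is the strong relative error condition of Ref.~\cite{WCL} with $\varepsilon=0$.

Our circuits consist of arbitrary one- and two-qubit gates, with no ancillae or measurements. Classical running times count exact operations on real numbers, with access to uniform random reals. The routing number $\rtg$ is the number of rounds of disjoint swaps along edges of $\mathsf G$ needed to realise a worst-case permutation; it is at most two for the complete graph. We use three known facts.
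\begin{enumerate}
\item[(F1)] A Haar random matchgate on $m$ qubits can be sampled efficiently as a circuit of depth $\mco(m)$~\cite{Haar}.
\item[(F2)] Under all-to-all connectivity, any signed permutation of the Majoranas can be compiled efficiently into depth $\mco(\log n)$. So can any product of rotations on disjoint pairs of Majoranas~\cite{WCL}.
\item[(F3)] An all-to-all circuit can be run on a connected graph $\mathsf G$, without ancillae, at the cost of a factor $\mco(\rtg)$ in depth~\cite{YZ}.
\end{enumerate}
By (F3) we may assume all-to-all connectivity until the very end. A matchgate involving only the Majoranas of some consecutive qubits acts only on those qubits, so disjoint blocks of this kind can be treated in parallel.

Next we recall some representation theory~\cite{FH}. For $n\ge2$, the irreps $(\pi_\lambda,V_\lambda)$ of $\SO(N)$ are labelled by integer highest weights $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$. We call $\lambda_1$ the \emph{width} of $\lambda$, and $r=\sum_i|\lambda_i|$ its \emph{degree}. Every weight of $V_\lambda$ has $\ell^\infty$ norm at most $\lambda_1$ and $\ell^1$ norm at most $r$. The quadratic Casimir acts on $V_\lambda$ as
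\begin{equation}\label{eq:cas}
\sum_{i=1}^n\lambda_i(\lambda_i+N-2i)\ge Nr/2,
\end{equation}
where the inequality is shown in the proof of Lemma~1 of Ref.~\cite{WCL}. We write $\hat\mu(\lambda)=\int\pi_\lambda\,d\mu$. These matrices have norm at most one, and they multiply when independent circuits are concatenated.

Conjugation by $U$, or by $\overline U$, is equivalent to the representation $\bigwedge\mathbb C^N$. For $p+q=k$, conjugation by $U^{\otimes p}\otimes\overline U{}^{\otimes q}$ is therefore equivalent to $\mathcal F=\bigwedge(\mathbb C^N\otimes\mathbb C^k)$, all of whose irreps have width at most $k$. Hence $\mu$ is an exact strong $k$-design as soon as
\begin{equation}\label{eq:design}
\hat\mu(\lambda)=0\quad\text{for every nontrivial $\lambda$ of width at most $k$.}
\end{equation}
From now on, ``exact $k$-design'' refers to Eq.~\eqref{eq:design}.

We view $\mathcal F$ as a fermionic Fock space with annihilation operators $f_{a\alpha}$, where $1\le a\le N$ is a \emph{site} and $1\le\alpha\le k$ is a \emph{flavour}. The operators
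\[
A_{\alpha\beta}=\sum_af_{a\alpha}f_{a\beta},\qquad E_{\alpha\beta}=\sum_af\ad_{a\alpha}f_{a\beta}
\]
commute with the action $\pi$ of $\SO(N)$. Given $\lambda$ of width at most $k$, let $\ell_\alpha=\#\{i:|\lambda_i|\ge\alpha\}\le N/2$ be its column heights, which sum to $r$. Fill flavour $\alpha$ with the first $\ell_\alpha$ of the isotropic vectors $e_{2i-1}+\ii e_{2i}$, conjugating the $n$th if $\lambda_n<0$. This gives a highest-weight vector, and we identify $V_\lambda$ with the irrep that it generates. By isotropy and the exclusion principle this vector, and hence every $u\in V_\lambda$, satisfies
\begin{equation}\label{eq:harm}
A_{\alpha\beta}u=0,\qquad E_{\alpha\beta}u=0\ \ (\alpha<\beta),\qquad E_{\alpha\alpha}u=\ell_\alpha u.
\end{equation}
In particular $d_\lambda=\dim V_\lambda$ is at most $D_\lambda=\prod_\alpha\binom N{\ell_\alpha}$. Standard binomial estimates, together with $D_\lambda\le\binom{Nk}{r}$ and $N/\ell_\alpha\geq2$, give
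\begin{equation}\label{eq:D}
D_\lambda\le N^r,\qquad D_\lambda\le(eNk/r)^r,\qquad D_\lambda\le\prod_{\alpha\le\lambda_1}(N/\ell_\alpha)^{3\ell_\alpha}.
\end{equation}
Finally, $\binom N\ell\ge2^\ell$ for $\ell\le N/2$, and the column heights determine $\lambda$ up to the sign of $\lambda_n$. Therefore
\begin{equation}\label{eq:zeta}
\sum_{\lambda\ne0}D_\lambda^{-3}\le2\sum_{j\ge1}\Big(\sum_{\ell\ge1}8^{-\ell}\Big)^j=\frac13 .
\end{equation}

\section{Results}

Our construction has four steps. In the first three, $N$ is a power of two.
\begin{enumerate}
\item \emph{From contraction to exactness.} An ensemble that contracts each relevant irrep by a fixed power of $D_\lambda$ becomes an exact design after constantly many repetitions and a reweighting.
\item \emph{A first exact design.} Alternating Haar random blocks of size $\mco(k)$ with a Walsh--Hadamard transform gives such an ensemble in depth $\mco((k+\log n)\log n)$.
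\item \emph{Separating $k$ from $n$.} We use the design of Step~2 only on blocks of size $\mathrm{poly}(k)$, where it costs depth $\mco(k\log k)$. Constantly many global operations then suffice.
\item \emph{Arbitrary sizes and graphs.} The cosine--sine decomposition removes the restriction on $N$.
\end{enumerate}

The transform in question is
\[
W=R^{\otimes\log_2N}\in\SO(N),\qquad R=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},
\]
all of whose entries are $\pm N^{-1/2}$. Fermionic Fourier transforms have been implemented in depth $\mco(\log^2n)$ without ancillae~\cite{Const}, and in depth $\mco(\log n)$ with ancillae and measurements~\cite{Mask}. We need the following, which is proved in Appendix~\ref{app:W}.

\begin{lem}\label{lem:W}
The matchgate $W$ has an explicit ancilla-free circuit of depth $\mco(\log n)$.
\end{lem}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
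For all $n,k\ge2$ and every connected graph $\mathsf G$ on $n$ qubits, there is an exact strong matchgate $k$-design consisting of matchgates with ancilla-free circuits on $\mathsf G$ of depth
\[
\mco\big(\rtg(k\log k+\log n)\big).
\]
Under all-to-all connectivity, the circuits can be sampled in expected time polynomial in $n$.
\end{thm}

\begin{proof}
\emph{Step 1: From contraction to exactness.} Call $\nu$ \emph{$k$-mixing} if $\|\hat\nu(\lambda)\|\le1/D_\lambda$ for every nontrivial $\lambda$ of width at most $2k$. The following lemma is proved in Appendix~\ref{app:exact}.

\begin{lem}\label{lem:exact}
If $\nu$ is $k$-mixing and $T\ge5$, there is a function $w:\SO(N)\to[1/2,3/2]$ such that $w\,d\nu^{*T}$ is an exact $k$-design. Suppose also that $\nu$ can be sampled in expected polynomial time, and that each $\hat\nu(\lambda)$ of width at most $2k$ can be computed in time $(ND_\lambda)^{\mco(1)}$. Then, for a large enough constant $T$, the design can be sampled in expected polynomial time.
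\end{lem}

Reweighting changes only the probabilities of the circuits. So it is enough to construct shallow $k$-mixing ensembles.

\medskip
\emph{Step 2: A first exact design.} For a power of two $2\le b\le N$, divide the Majoranas into consecutive blocks of size $b$. Let $P_b$ be the projector onto the vectors fixed by $\SO(b)^{N/b}$; it is the average over independent Haar random rotations of the blocks. The next three lemmas are proved in Appendix~\ref{app:contr}.

\begin{lem}\label{lem:const}
There is an absolute constant $c_0>0$ such that, for $b\ge4$ and every nontrivial $\lambda$ of width at most $b$ and degree $r$,
\[
\|P_b\,\pi_\lambda(W)P_b\|\le e^{-c_0r}.
\]
\end{lem}

Let $b$ be the least power of two with $b\ge2k$. If $N\le b$ we simply use (F1). Otherwise, let $\nu$ be the law of a product of $\lceil c_0^{-1}\ln N\rceil$ independent copies of $hWh'$, with $h,h'$ independent and Haar random in $\SO(b)^{N/b}$. For nontrivial $\lambda$ of width at most $2k$ we have $\|\hat\nu(\lambda)\|\le N^{-r}\le1/D_\lambda$, so $\nu$ is $k$-mixing. Its Fourier coefficients can be computed by linear algebra in dimension $D_\lambda$, because $P_b$ projects onto the common kernel of the generators of $\SO(b)^{N/b}$. By (F1) and Lemmas~\ref{lem:W} and~\ref{lem:exact}, we obtain an efficiently samplable exact $k$-design of depth
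\begin{equation}\label{eq:first}
\mco\big((k+\log N)\log N\big).
\end{equation}

\medskip
\emph{Step 3: Separating $k$ from $n$.} The $\log N$ repetitions were needed because $e^{-c_0r}$ can be far larger than any fixed negative power of $D_\lambda$. We now obtain such a power in one round, treating low and high degrees separately. Let $Q$ project onto the vectors fixed by all signed permutations of determinant one.

\begin{lem}\label{lem:low}
If $\lambda$ has width at most $k$ and degree $1\le r<N$, then
\[
\|Q\,\pi_\lambda(W)Q\|\le(12k^3)^r(r/N)^{r/8}.
\]
\end{lem}

\begin{lem}\label{lem:high}
If $\lambda$ is nontrivial of width at most $k$, and $2\le L\le N$ is a power of two, then
\[
\|P_L\,\pi_\lambda(W)P_L\|\le L^{k^2N/L}\prod_{\alpha\le\lambda_1}(\ell_\alpha/N)^{\ell_\alpha/4}.
\]
\end{lem}

The first bound is useful up to degree $N/\mathrm{poly}(k)$. Beyond that point, a block size $L=\mathrm{poly}(k)$ makes the prefactor of the second bound harmless. To be precise, put $k'=2k$ and $\kappa=(3k')^{49}$, and let $L\ge2$ be the least power of two with $L/\log_2L\ge8k'^2\kappa$. Then $\log L=\mco(\log k)$. If $N\le L$, Eq.~\eqref{eq:first} already gives depth $\mco(k\log k)$. Otherwise, let $\nu_0$ be the law of
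\[
q\,W\,q'\,h\,W\,h',
\]
where all random choices are independent, $q,q'$ are uniform signed permutations of determinant one, and $h,h'$ apply to each block of size $L$ an element of the exact $k'$-design of Step~2. By (F2), Lemma~\ref{lem:W} and Eq.~\eqref{eq:first}, this circuit has depth $\mco(k\log k+\log n)$.

Let $\lambda$ be nontrivial of width at most $k'$. Its restriction to any one block contains only irreps of width at most $k'$, so $h$ and $h'$ average exactly to $P_L$. Thus
\[
\hat\nu_0(\lambda)=Q\,\pi_\lambda(W)Q\cdot P_L\,\pi_\lambda(W)P_L.
\]
If $r\le N/\kappa$, then Lemma~\ref{lem:low}, the inequality $\kappa\ge ek'(12k'^3)^{16}$, and Eq.~\eqref{eq:D} give
\[
\|\hat\nu_0(\lambda)\|\le\Big(\frac r{eNk'}\Big)^{r/16}\le D_\lambda^{-1/16}.
\]
If $r>N/\kappa$, then $L^{k'^2N/L}\le2^{r/8}\le\prod_\alpha(N/\ell_\alpha)^{\ell_\alpha/8}$, so Lemma~\ref{lem:high} and Eq.~\eqref{eq:D} give
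\[
\|\hat\nu_0(\lambda)\|\le\prod_\alpha(\ell_\alpha/N)^{\ell_\alpha/8}\le D_\lambda^{-1/24}.
\]
Hence $\nu_0^{*24}$ is $k$-mixing. It can be sampled efficiently by Step~2. Its Fourier coefficients can be computed as before, since $Q$ projects onto the common fixed space of $\mco(N)$ generators. Lemma~\ref{lem:exact} now gives the desired design when $N$ is a power of two.

\medskip
\emph{Step 4: Arbitrary sizes and graphs.} Otherwise write $N=N_1+N_2$, with $N_1$ a power of two and $0<N_2<N_1$. Both are even. By the cosine--sine decomposition (the Cartan decomposition of the pair, see~\cite[Ch.~V, Thm.~6.7]{Helg}), every $g\in\SO(N)$ can be written as $hah'$. Here $h,h'\in\SO(N_1)\times\SO(N_2)$, and $a$ is a product of rotations on the disjoint pairs $(j,N_1+j)$, $j\le N_2$. Draw $a$ by decomposing a Haar random $g$. Multiplying $a$ on both sides by fresh Haar random elements of $\SO(N_1)\times\SO(N_2)$ then gives a Haar random element of $\SO(N)$.

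Let $G_1$ and $G_2$ be the copies of $\SO(N_1)$ on the first and on the last $N_1$ Majoranas, and take independent Haar random $g_i,g_i'\in G_i$. Then
\[
g_2\,g_1\,a\,g_1'\,g_2'
\]
is Haar random. Indeed $\SO(N_2)\subset G_2$, so we can split a Haar random element of $\SO(N_2)$ off each of $g_2$ and $g_2'$ without changing the law. Replacing the four factors by exact $k$-designs leaves all Fourier coefficients of width at most $k$ unchanged, and $a$ has depth $\mco(\log n)$ by (F2). This proves the theorem under all-to-all connectivity, and (F3) gives the general case.
\end{proof}

\section{Discussion}

For $2\le k\le n$, let $\mathsf D(n,k)$ be the least depth of an ancilla-free exact strong matchgate $k$-design under all-to-all connectivity. Combining Theorem~\ref{thm:main} with (F1) and the lower bounds of Ref.~\cite{WCL} gives
\[
\Omega\Big(\log n+\frac k{\log n}\Big)\le\mathsf D(n,k)\le\mco\big(\min\{n,\ k\log k+\log n\}\big).
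\]
The same bounds hold at small constant relative error. In particular $\mathsf D(n,k)=\Theta(\log n)$ throughout the range $k=\mco(\log n/\log\log n)$. In this range neither higher moments nor exactness cost more than a constant factor over an approximate 2-design.

We have not determined the optimal depth for larger $k$, where a factor of at most $\mco(\log k\log n)$ remains. Step~3 reduces the upper bound to the case $n=\mathrm{poly}(k)$: a depth of $\mco(k)$ there would give $\mco(k+\log n)$ in general. We have also made no attempt to optimise constants, and those in our proofs are very large. Unlike the 3-designs of Ref.~\cite{WCL}, our circuits use continuously parametrised gates, and exactness presumes that these are implemented exactly.

\begin{thebibliography}{99}
\bibitem{SHH} T. Schuster, J. Haferkamp and H.-Y. Huang, Random unitaries in extremely low depth, arXiv:2407.07754.
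\bibitem{LL} N. LaRacuente and F. Leditzky, Approximate unitary $k$-designs from shallow, low-communication circuits, arXiv:2407.07876.
\bibitem{LH} G. Liu and J. Helsen, (Almost) quadruply optimal unitary designs in 1D, arXiv:2608.18650.
\bibitem{DCM} Z. Du, S. Cheng and X. Ma, Low-depth random unitaries without ancillae, arXiv:2609.06528.
\bibitem{Wan} K. Wan, W. J. Huggins, J. Lee and R. Babbush, Matchgate shadows for fermionic quantum simulation, Commun. Math. Phys. 404 (2023).
\bibitem{nogo} M. West et al., No-go theorems for sublinear-depth group designs, arXiv:2506.16005.
\bibitem{glue} L. Grevink et al., Will it glue? On short-depth designs beyond the unitary group, arXiv:2506.23925.
\bibitem{Haar} P. Braccia et al., Optimal Haar random fermionic linear optics circuits, arXiv:2505.24212.
\bibitem{WCL} M. West, M. Cerezo and M. Larocca, Strong matchgate designs in nearly optimal depth, arXiv:2609.26677.
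\bibitem{NHKW} Y. Nakata, C. Hirche, M. Koashi and A. Winter, Efficient quantum pseudorandomness with nearly time-independent Hamiltonian dynamics, Phys. Rev. X 7, 021006 (2017).
\bibitem{YZ} P. Yuan and S. Zhang, Full characterization of the depth overhead for quantum circuit compilation with arbitrary qubit connectivity constraint, Quantum 9 (2025).
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer (1991).
\bibitem{Const} N. Constantinides et al., Low-depth fermion routing without ancillas, arXiv:2510.05099.
\bibitem{Mask} N. Maskara et al., Fast simulation of fermions with reconfigurable qubits, arXiv:2509.08898.
\bibitem{Helg} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press (1978).
\bibitem{RT} K. Rafi and J. Tao, The diameter of the thick part of moduli space and simultaneous Whitehead moves, Duke Math. J. 162 (2013).
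\bibitem{BK} S. Bravyi and A. Kitaev, Fermionic quantum computation, Ann. Phys. 298 (2002).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press (1954).
\bibitem{Howe} R. Howe, Remarks on classical invariant theory, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{LM} M. Lastres and S. Moudgalya, Geometry of free fermion commutants, arXiv:2604.05031.
\bibitem{STT} P. Sierant, X. Turkeshi and P. S. Tarabunga, Theory of the matchgate commutant, arXiv:2603.12392.
\bibitem{comm} P. Braccia et al., The commutant of fermionic Gaussian unitaries, arXiv:2603.19210.
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732 (1979).
\bibitem{RS} P. Ring and P. Schuck, \emph{The Nuclear Many-Body Problem}, Springer (1980).
\bibitem{Eym} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France 92 (1964).
\bibitem{Dev} L. Devroye, \emph{Non-Uniform Random Variate Generation}, Springer (1986).
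\end{thebibliography}

\appendix

\section{The Walsh--Hadamard matchgate in logarithmic depth}\label{app:W}

We use the tree picture of Ref.~\cite{WCL}, which draws on the simultaneous tree moves of Rafi and Tao~\cite{RT}. We pass once to a balanced tree encoding, of the kind introduced by Bravyi and Kitaev~\cite{BK}, and remain there while all the factors of $W$ are applied.

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Let $n=2^m$ with $m\ge1$. Label the odd Majoranas, in order, as $a_x$ with $x\in\{0,1\}^m$. A \emph{tree of height $s$} is a set of qubits labelled by the binary strings of length less than $s$. For $|y|\le s$ define Pauli strings by
\[
\tau_\emptyset=1,\qquad\tau_{y0}=\tau_yX_y,\qquad\tau_{y1}=\tau_yZ_y .
\]

\emph{Encoding.} We claim that $s$ layers of CNOTs achieve the following. The qubits form consecutive groups of size $2^s$, each consisting of a head $v$ and a tree of height $s$. Up to a factor $Z$ on every earlier head, the odd Majoranas of a group have become $X_v\tau_x$, with $|x|=s$, in order. Its even Majoranas have become $Y_v$ and the $X_v\tau_yY_y$, with $|y|<s$. For $s=0$ this is the Jordan--Wigner encoding. For the inductive step, pair up neighbouring groups, with heads $u<v$, and apply $\mathrm{CNOT}_{u\to v}$. This maps
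\[
X_u\mapsto X_vX_u,\quad Z_uX_v\mapsto X_vZ_u,\quad Y_u\mapsto X_vY_u,\quad Z_uY_v\mapsto Y_v,\quad Z_uZ_v\mapsto Z_v,
\]
so $v$ is the head of the merged group and $u$ is the root of its tree. After $m$ layers there is a single group, and $a_x$ has become $X_v\tau_x$.

\emph{Rotating the last bit.} On every qubit $y$ with $|y|=m-1$, apply the rotation about $Y$ that sends $X\mapsto(X+Z)/\sqrt2$ and $Z\mapsto(Z-X)/\sqrt2$. This applies $R$ to the last bit of the label $x$, and fixes the even Majoranas.

\emph{Exchanging adjacent bits.} Let $1\le i<m$ and $|y|=i-1$. On the qubits $y,y0,y1$, each encoded Majorana acts as the identity or as one of the seven anticommuting Paulis
\[
X_yX_{y0},\quad X_yZ_{y0},\quad Z_yX_{y1},\quad Z_yZ_{y1},\quad Y_y,\quad X_yY_{y0},\quad Z_yY_{y1}.
\]
Conjugation by the three-qubit unitary $Y_y(X_yZ_{y0}-Z_yX_{y1})/\sqrt2$ exchanges the second and third, negates $Y_y$, and fixes the others. Apply it for every $y$ of length $i-1$, and then exchange the qubits $y01z$ and $y10z$ for all $z$ for which they exist. This exchanges bits $i$ and $i+1$ in the labels of the odd Majoranas, and acts on the even Majoranas as a signed permutation.

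Any set of disjoint exchanges can be done together in constant depth. To see this, perform them in decreasing order of $i$. The qubit permutation for one exchange does not touch the qubits on which the later three-qubit gates act. We may therefore apply all the three-qubit gates first, and they have disjoint supports. What remains is a single permutation of the qubits, which is two layers of SWAPs.

\emph{Assembly.} Performing the exchanges for all odd $i$, and then for all even $i$, permutes the bit positions by an $m$-cycle. Follow this by a rotation of the last bit, and repeat $m$ times. Every bit is rotated exactly once and returns to its position. After undoing the encoding, we have a circuit $U_1$ of depth $\mco(m)$ that acts as $R^{\otimes m}$ on the odd Majoranas and as a signed permutation on the even ones. Omitting the rotations gives a circuit $U_0$ that fixes the odd Majoranas and acts in the same way on the even ones. So $U_0\ad U_1$ acts as $R^{\otimes m}$ on the odd Majoranas alone.

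Conjugating by a phase gate on every qubit, which maps $c_{2j-1}\mapsto c_{2j}$ and $c_{2j}\mapsto-c_{2j-1}$, gives the same operation on the even Majoranas alone. The last factor $R$ of $W$ rotates each pair $(c_{2j-1},c_{2j})$, and is a layer of single-qubit $Z$ rotations.
\end{proof}

\section{The three contraction estimates}\label{app:contr}

For the first estimate we prove an uncertainty principle: a vector that is nearly invariant under the block rotations has a large Casimir with respect to the transformed blocks. As the Casimir is only quadratic in the generators, this can be applied a number of times proportional to $r$.

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Let $M=N/b$, and write $\mathbb R^N=\mathbb R^M\otimes\mathbb R^b$. Put $K=\SO(b)^M$ and $K'=W\tp KW$, and let $P'$ project onto the $K'$-invariants of $V_\lambda$. We must bound $\|P'P_b\|$.

Give $\mathfrak{so}(N)$ the inner product $\langle x,y\rangle=\frac12\tr(x\tp y)$. Let $X(x)=\ii\,d\pi_\lambda(x)$, which is Hermitian, so that $[X(x),X(y)]=\ii X([x,y])$. Let $h_1,\dots,h_M$ be the rows of $R^{\otimes\log_2M}$, written as column vectors. The Lie algebras of $K$ and $K'$ have orthonormal bases
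\[
\mathcal B=\{e_ie_i\tp\otimes\sigma\},\qquad\mathcal B'=\{h_jh_j\tp\otimes\tau\},
\]
where $\sigma,\tau$ range over the matrices $e_ae_{a'}\tp-e_{a'}e_a\tp$ with $a<a'\le b$. The corresponding Casimirs are $C=\sum_{x\in\mathcal B}X(x)^2$ and $C'=\sum_{y\in\mathcal B'}X(y)^2$.

\emph{A filtration.} Let $\mathcal E_s\subseteq V_\lambda$ be the sum of the $K$-irreps whose highest weights have $\ell^1$ norm at most $s$. These highest weights are weights of $V_\lambda$, so their coordinates lie in $[-b,b]$. The Casimir formula in Eq.~\eqref{eq:cas}, applied to each copy of $\SO(b)$, gives
\begin{equation}\label{eq:Cbound}
C\le2bs\ \text{ on }\mathcal E_s,\qquad 0\le C,C'\le2br\ \text{ on }V_\lambda.
\end{equation}
When a $K$-irrep is tensored with the complexification of $\mathfrak{so}(N)$, the resulting highest weights differ from the original by a root of $\mathfrak{so}(N)$ or by zero. So each $X(x)$ changes at most two coordinates of the highest weight, by one each, and the same holds for $K'$. It follows that $C'\mathcal E_s\subseteq\mathcal E_{s+4}$. It also follows that $X(x)$ connects only eigenvalues of $C'$ that differ by at most $6b$.

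\emph{The uncertainty principle.} Take $\xi\in\mathfrak{so}(N)$, and let $\xi_{ij}=(e_i\tp\otimes1)\xi(h_j\otimes1)$. For $x=e_ie_i\tp\otimes\sigma$ and $y=h_jh_j\tp\otimes\tau$,
\[
\langle\xi,[x,y]\rangle=\tr(\xi\tp xy)=\pm M^{-1/2}\tr(\xi_{ij}\tp\sigma\tau).
\]
The identity $\sum_\sigma\sigma_{ac}\sigma_{a'c'}=\delta_{aa'}\delta_{cc'}-\delta_{ac'}\delta_{ca'}$ gives
\[
\sum_{\sigma,\tau}\big(\tr(\eta\tp\sigma\tau)\big)^2=(b-2)\|\eta\|_F^2+(\tr\eta)^2
\]
for every real $b\times b$ matrix $\eta$. As $\sum_{i,j}\|\xi_{ij}\|_F^2=2\langle\xi,\xi\rangle$ and $b\ge4$, we obtain $\sum_{x,y}\langle\xi,[x,y]\rangle^2\ge(b/M)\langle\xi,\xi\rangle$. The difference of these two real quadratic forms is a sum of squares, so the inequality passes to the generators. By Eq.~\eqref{eq:cas},
\begin{equation}\label{eq:brackets}
\sum_{x\in\mathcal B,\,y\in\mathcal B'}X([x,y])^2\ge\frac bM\cdot\frac{Nr}2=\frac{b^2r}2 .
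\end{equation}

Now let $\Delta(O)=\sum_{x\in\mathcal B}[X(x),[X(x),O]]$. The Casimir of $K$ acts on $\mathfrak{so}(N)$ as $2(b-2)$ on the diagonal blocks and as $2(b-1)$ off them. The block-diagonal part of $y=h_jh_j\tp\otimes\tau$ is $M^{-1}(1\otimes\tau)$, so
\[
\Delta(X(y))=2(b-1)X(y)-\tfrac2MX(1\otimes\tau).
\]
Using the Leibniz rule, $\sum_jh_jh_j\tp=1$, and Eq.~\eqref{eq:brackets}, we find
\begin{equation}\label{eq:Delta}
\Delta(C')=4(b-1)C'-\frac4M\sum_\tau X(1\otimes\tau)^2-2\sum_{x,y}X([x,y])^2\le4bC'-b^2r.
\end{equation}

We next show that the left side has small expectation on $\mathcal E_s$. The column of operators $(e^{\ii\theta C'}X(x)e^{-\ii\theta C'})_{x\in\mathcal B}$ has norm $\|C\|^{1/2}\le\sqrt{2br}$ for every real $\theta$. As a function of $\theta$ it is an exponential sum with frequencies in $[-6b,6b]$. Bernstein's inequality~\cite[Ch.~11]{Boas} bounds the derivative of such a sum by $6b$ times its supremum. Applying it to matrix elements, we see that the column $([X(x),C'])_{x\in\mathcal B}$ has norm at most $6b\sqrt{2br}$. For a unit vector $\psi\in\mathcal E_s$, Cauchy--Schwarz and Eq.~\eqref{eq:Cbound} give
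\[
|\langle\psi,\Delta(C')\psi\rangle|\le2\Big|\sum_{x}\langle X(x)\psi,[X(x),C']\psi\rangle\Big|\le2\sqrt{2bs}\cdot6b\sqrt{2br}=24b^2\sqrt{sr}.
\]
Together with Eq.~\eqref{eq:Delta}, this shows that
\begin{equation}\label{eq:unc}
\langle\psi,C'\psi\rangle\ge br/8\qquad\text{whenever }s\le r/48^2 .
\end{equation}

\emph{Iteration.} Put $J=1-C'/(2br)$, so that $0\le J\le1$ and $P'J=P'$. If $v$ is $K$-invariant then $J^jv\in\mathcal E_{4j}$. As long as $4j\le r/48^2$, Eq.~\eqref{eq:unc} and $J^2\le J$ give $\|J^{j+1}v\|^2\le\frac{15}{16}\|J^jv\|^2$. This applies to $\lfloor r/9216\rfloor+1$ values of $j$, starting from $j=0$. Since $P'v=P'J^jv$ for all $j$, we conclude that $\|P'v\|^2\le(15/16)^{r/9216}\|v\|^2$.
\end{proof}

The second estimate counts occupation number states. Its key point is that sites holding exactly two particles can be eliminated using Eq.~\eqref{eq:harm}.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
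Let $u,v\in V_\lambda$ be unit vectors fixed by $Q$. Regard $\mathcal F$ as an exterior algebra. For a set $S$ of flavours, let $\theta_{a,S}$ be the ordered product of the corresponding generators at site $a$. Let $\|\cdot\|_1$ be the $\ell^1$ norm in the basis $\prod_a\theta_{a,S_a}$; it is submultiplicative.

Invariance under flipping the signs of two sites forces all the $|S_a|$ in a basis vector that occurs in $u$ or $v$ to have the same parity. As $r<N$, some site is empty, so they are all even. Thus $u$ and $v$ are fixed by single sign flips too, and hence by all permutations of the sites.

There are at most $(2k)^r$ ordered lists of nonempty sets of flavours with total size $r$. A basis vector with all $|S_a|$ even is specified by such a list, of length $j\le r/2$, and a choice of $j$ sites. By Cauchy--Schwarz,
\begin{equation}\label{eq:u1}
\|u\|_1\le(2k)^{r/2}(2eN/r)^{r/4}.
\end{equation}
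For a multiset $\mathbf m$ of $j$ nonempty even sets with total size $r$, let $e_{\mathbf m}$ be the sum of the basis vectors whose nonempty sets $S_a$ form $\mathbf m$. The number $n_{\mathbf m}$ of its terms satisfies $\binom Nj\le n_{\mathbf m}\le(2k)^r\binom Nj$. Even elements commute, so permutation invariance gives $v=\sum_{\mathbf m}v_{\mathbf m}e_{\mathbf m}$, with $|v_{\mathbf m}|\le n_{\mathbf m}^{-1/2}$. If $j<r/4$, then
\[
\|v_{\mathbf m}e_{\mathbf m}\|_1\le n_{\mathbf m}^{1/2}\le(2k)^{r/2}(4eN/r)^{r/8}\le(ek)^r(N/r)^{r/8}.
\]

If $j\ge r/4$, we replace $e_{\mathbf m}$ by another vector. Introduce a variable $t_S$ for each nonempty even set $S$. Put $x_a=\sum_St_S\theta_{a,S}$, and let $\omega_a$ be the part of $x_a$ of degree two. Then $e_{\mathbf m}$ is the coefficient of $\prod_{S\in\mathbf m}t_S$ in $\prod_a(1+x_a)$. Let $e'_{\mathbf m}$ be the same coefficient in
\[
\prod_ae^{-\omega_a}(1+x_a).
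\]
It also has degree $r$. Multiplication by $\sum_a\omega_a$ is a linear combination of the $A\ad_{\alpha\beta}$, so $e'_{\mathbf m}-e_{\mathbf m}$ is orthogonal to $V_\lambda$ by Eq.~\eqref{eq:harm}.

Take $|t_S|=(\rho/k)^{|S|}$, where $\rho=(r/N)^{1/4}<1$. The part of $x_a$ of degree $s$ has norm at most $\rho^s/s!$. So $1+x_a$ and $e^{-\omega_a}$ are each majorised, degree by degree, by $e^{\rho^2/2}$. Their product has no part of degree two, and so has norm at most $e^{\rho^2}-\rho^2\le1+\rho^4$. Cauchy's coefficient estimate now gives
\[
\|e'_{\mathbf m}\|_1\le(k/\rho)^re^{N\rho^4}=(ek)^r(N/r)^{r/4}.
\]
As $n_{\mathbf m}\ge(N/j)^j\ge(N/r)^{r/4}$, we again have $\|v_{\mathbf m}e'_{\mathbf m}\|_1\le(ek)^r(N/r)^{r/8}$.

Summing over at most $(2k)^r$ multisets, we obtain a vector $v'$ of degree $r$ with $v'-v\perp V_\lambda$ and $\|v'\|_1\le(2ek^2)^r(N/r)^{r/8}$. The matrix elements of $\pi(W)$ in degree $r$ are $r\times r$ minors of $W\otimes1_k$. By Hadamard's inequality they have modulus at most $(r/N)^{r/2}$. With Eq.~\eqref{eq:u1},
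\[
|\langle u,\pi(W)v\rangle|=|\langle u,\pi(W)v'\rangle|\le(r/N)^{r/2}\|u\|_1\|v'\|_1\le(12k^3)^r(r/N)^{r/8}.\qedhere
\]
\end{proof}

For the third estimate we reduce to Gaussian states, whose overlaps are determinants.

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We may take $k=\lambda_1$, so that every $p_\alpha=\ell_\alpha/N$ is positive. Let $\mathcal S\subset\mathcal F$ be the compact set of unit vectors of even total parity that are products, over the sites, of pure Gaussian states of the $k$ flavours.

\emph{Reduction to Gaussian states.} On a single block $\bigwedge(\mathbb C^L\otimes\mathbb C^k)$, the analogues of $A_{\alpha\beta}$, $A\ad_{\alpha\beta}$ and $E_{\alpha\beta}-\frac L2\delta_{\alpha\beta}$ span a copy of $\mathfrak{so}(2k,\mathbb C)$. Skew Howe duality~\cite{Howe} states that each $\mathbb O(L)$-isotypic component is irreducible under the joint action of $\mathbb O(L)$ and this algebra. The $\SO(L)$-invariants consist of the trivial and determinant components, which contain respectively the vacuum and the state with exactly one flavour filled. Each of these two states is the $L$th tensor power of an extremal weight vector of a half-spin representation. The components are therefore the $\mathrm{Spin}(2k)$-irreps of highest weights $\frac L2(1,\dots,1,\pm1)$. (This is the description of the matchgate commutant in Ref.~\cite{LM}; see also~\cite{STT,comm}.) By Weyl's formula their total dimension is
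\[
2\prod_{1\le i<j\le k}\Big(1+\frac L{2k-i-j}\Big)\le L^{k^2}.
\]
By Schur's lemma, the projector onto each component is its dimension times an average of projectors onto states $\chi^{\otimes L}$, with $\chi$ pure Gaussian. These states are even, because $L$ is even. Taking the product over the $N/L$ blocks, we obtain, for every $\zeta\in\mathcal F$,
\begin{equation}\label{eq:coh}
\|P_L\zeta\|\le L^{k^2N/(2L)}\max_{\psi\in\mathcal S}|\langle\psi,\zeta\rangle|.
\end{equation}

Let $u,v\in V_\lambda$ be unit vectors fixed by $P_L$. Choose $\psi\in\mathcal S$ to maximise $|\langle u,\pi(W)\psi\rangle|$, and put $\phi=\pi(W)\psi$. By Eq.~\eqref{eq:coh} with $\zeta=\pi(W)\ad u$,
\begin{equation}\label{eq:half}
|\langle u,\pi(W)v\rangle|\le L^{k^2N/(2L)}|\langle u,\phi\rangle|.
\end{equation}
We may assume that the right side is nonzero.

\emph{The correlations of $\phi$.} We use a variational argument in the manner of Kempf and Ness~\cite{KN}. Let $O$ be one of $A\ad_{\alpha\beta}$, $E\ad_{\alpha\beta}$ with $\alpha<\beta$, or $E_{\alpha\alpha}-\ell_\alpha$. Up to a constant, $O$ is a sum of single-site quadratic operators. So $e^{zO}\psi$ is a multiple of an element of $\mathcal S$ for every complex $z$. By Eq.~\eqref{eq:harm}, $\langle u,\pi(W)e^{zO}\psi\rangle$ does not depend on $z$. Maximality then forces $\|e^{zO}\psi\|\ge1$ for all $z$, and hence $\langle\psi,O\psi\rangle=0$.

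For a pure Gaussian state, let $\gamma$ be the $2Nk\times2Nk$ correlation matrix $\gamma_{xy}=\langle\Psi_y\ad\Psi_x\rangle$, where $\Psi=(f,f\ad)$. It is a projector of rank $Nk$, and for states in $\mathcal S$ it is block diagonal over the sites. We have just shown that the site blocks of $\gamma_\psi$ have average $\diag(p,1-p)$, where $p=\diag(p_1,\dots,p_k)$. As $W$ is real, $\gamma_\phi$ is obtained from $\gamma_\psi$ by conjugating the site index by $W$. Since $W_{aa'}^2=1/N$,
\begin{equation}\label{eq:marg}
\text{every diagonal site block of $\gamma_\phi$ equals }\diag(p,1-p).
\end{equation}

\emph{A weighted overlap bound.} Let $\Gamma=\prod_\alpha p_\alpha^{-E_{\alpha\alpha}/4}$. We claim that
\begin{equation}\label{eq:claim}
|\langle\psi',\Gamma\phi\rangle|\le1\qquad\text{for every }\psi'\in\mathcal S.
\end{equation}
Let $t=1_N\otimes p^{-1/4}$, and let $F,G$ be isometries onto the ranges of $\gamma_{\psi'},\gamma_\phi$. Then
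\begin{equation}\label{eq:onishi}
|\langle\psi',\Gamma\phi\rangle|^2=\det t\,\big|\det\big(F\ad\diag(t,t^{-1})\,G\big)\big|.
\end{equation}
To see this, write $|Y\rangle=\exp(\frac12\sum_{x,y}Y_{xy}f_x\ad f_y\ad)|0\rangle$ for antisymmetric $Y$. The Onishi formula~\cite[App.~E]{RS} states that $\langle Z|Y\rangle^2=\det(1+Z\ad Y)$. We have $\Gamma|Y\rangle=|tYt\rangle$, and the isometry for the normalisation of $|Y\rangle$ can be taken to be $\binom Y1(1+Y\ad Y)^{-1/2}$. This gives Eq.~\eqref{eq:onishi} for states of this form. Up to phases they are dense among the even pure Gaussian states, and both sides are continuous.

Now put $T_z=\diag(t^{2-2z},t^{-2z})$, and consider
\[
\Xi(z)=(\det t)^{2z}\det(F\ad T_zG).
\]
This function is holomorphic and bounded on the strip $0\le\operatorname{Re}z\le1$, and $|\Xi(1/2)|$ is the right side of Eq.~\eqref{eq:onishi}. Complete $F$ and $G$ to unitaries $(F\ F_\perp)$ and $(G\ G_\perp)$. As $\gamma_{\psi'}$ is block diagonal, we may choose each column of $F$ and of $F_\perp$ to be supported on one site.

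On $\operatorname{Re}z=0$ we have $|\Xi(z)|^2=\det(F\ad T_z\gamma_\phi T_z\ad F)$. By Eq.~\eqref{eq:marg}, the site blocks of $T_z\gamma_\phi T_z\ad$ equal $\diag(1,1-p)\le1$. The determinant is thus that of a positive semidefinite matrix with diagonal entries at most one, and Hadamard's inequality gives $|\Xi(z)|\le1$.

On $\operatorname{Re}z=1$ we have $|\det T_z|=(\det t)^{-2}$. Jacobi's identity for complementary minors gives $|\Xi(z)|=|\det(G_\perp\ad T_z^{-1}F_\perp)|$, so
\[
|\Xi(z)|^2=\det\big(F_\perp\ad(T_z^{-1})\ad(1-\gamma_\phi)T_z^{-1}F_\perp\big).
\]
The site blocks of $(T_z^{-1})\ad(1-\gamma_\phi)T_z^{-1}$ equal $\diag(1-p,1)\le1$, so again $|\Xi(z)|\le1$. The three-lines theorem now proves Eq.~\eqref{eq:claim}.

Finally, $\Gamma u=\prod_\alpha p_\alpha^{-\ell_\alpha/4}u$ and $P_Lu=u$. Eqs.~\eqref{eq:coh} and~\eqref{eq:claim} therefore give
\[
|\langle u,\phi\rangle|\le\prod_\alpha p_\alpha^{\ell_\alpha/4}\,\|P_L\Gamma\phi\|\le L^{k^2N/(2L)}\prod_\alpha p_\alpha^{\ell_\alpha/4}.
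\]
Substituting into Eq.~\eqref{eq:half} completes the proof.
\end{proof}

\section{Reweighting and exact sampling}\label{app:exact}

As in Ref.~\cite{DCM}, we use accuracy at order $2k$ to correct the moments of order $k$. We solve for the weight in the Fourier algebra~\cite{Eym}, and sample by evaluating it only as accurately as is needed, following the series method~\cite[Sec.~IV.5]{Dev}.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $\mathcal R_k$ be the span of the matrix coefficients of the irreps of width at most $k$, and let $\mathsf P$ be the orthogonal projector onto it in $L^2(\SO(N))$. This space is closed under complex conjugation, and $\mathcal R_k\cdot\mathcal R_k\subseteq\mathcal R_{2k}$.

For a finite sum $f(g)=\sum_\lambda\tr(B_\lambda\pi_\lambda(g)\ad)$, let $\|f\|_A$ be the sum of the trace norms of the $B_\lambda$. This norm dominates the supremum norm, and $\mathsf P$ does not increase it. It is also submultiplicative. Indeed, the coefficients of a product are obtained from the matrices $B_\lambda\otimes B'_{\lambda'}$ by taking diagonal blocks and summing those of equivalent irreps, and neither operation increases the total trace norm.

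\emph{The weight.} Put $\mu=\nu^{*T}$, and define
\[
\varphi_\lambda(g)=d_\lambda\tr\big(\hat\mu(\lambda)\pi_\lambda(g)\ad\big),\qquad\varphi=\sum_{\lambda\ne0,\ \lambda_1\le2k}\varphi_\lambda .
\]
By Schur orthogonality, $\int f\,d\mu=\int f(1+\varphi)\,dg$ for all $f\in\mathcal R_{2k}$. This property determines $\varphi\in\mathcal R_{2k}$, so $\varphi$ is real. Moreover $\|\varphi_\lambda\|_A\le d_\lambda^2\|\hat\mu(\lambda)\|\le D_\lambda^{2-T}$, and so $\|\varphi\|_A\le1/3$ by Eq.~\eqref{eq:zeta}. The operator $\mathsf Kf=\mathsf P(\varphi f)$ thus has norm at most $1/3$. Hence
\[
w=\sum_{j\ge0}(-\mathsf K)^j1
\]
is a real element of $\mathcal R_k$ with $|w-1|\le1/2$. It satisfies $\mathsf P((1+\varphi)w)=w+\mathsf Kw=1$. For $f\in\mathcal R_k$ we have $fw\in\mathcal R_{2k}$, and therefore
\[
\int fw\,d\mu=\int f\,(1+\varphi)w\,dg=\int f\,dg .
\]
So $w\,d\mu$ is a probability measure satisfying Eq.~\eqref{eq:design}.

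\emph{Evaluating the weight.} Expand $w$ as a sum, over lists $(\lambda^{(1)},\dots,\lambda^{(j)})$ of nontrivial irreps of width at most $2k$, of the terms
\[
(-1)^j\,\mathsf P\big(\varphi_{\lambda^{(j)}}\cdots\mathsf P(\varphi_{\lambda^{(2)}}\mathsf P(\varphi_{\lambda^{(1)}}))\cdots\big).
\]
Call $D=\prod_iD_{\lambda^{(i)}}$ the size of the list. The term is bounded by $D^{2-T}$, and the sum of $D^{-3}$ over all lists is at most $3/2$ by Eq.~\eqref{eq:zeta}. So at most $\frac32\Lambda^3$ lists have size at most $\Lambda$, and the remaining lists contribute at most $\frac32\Lambda^{5-T}$ to $w$. The former can be enumerated by adding one column at a time, since this only increases the size.

Each term is a trace in a tensor product of exterior powers of $\mathbb C^N$, of total dimension $D$. Explicitly, it equals $(-1)^j\tr(B\,\Pi_1\cdots\Pi_j\,\pi(g)\ad)$. Here $B=\bigotimes_id_{\lambda^{(i)}}\hat\mu(\lambda^{(i)})$, extended by zero, and $\Pi_i$ projects onto the irreps of width at most $k$ in the first $i$ factors. All of these matrices can be found by linear algebra. The entries of $\pi(g)$ are products of minors of $g$. Each $V_\lambda$ is generated under the Lie algebra by the explicit vector of Section~\ref{sec:prelim}. The kernel of $\Pi_i$ is generated by the weight vectors of the first $i$ factors that have a coordinate exceeding $k$. We can therefore evaluate $w(g)$ to within $\frac32\Lambda^{5-T}$ in time $\mco(T(N\Lambda)^a)$, where the constant $a$ does not depend on $T$.

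\emph{Sampling.} Draw $g\sim\mu$ together with its circuit, draw $y$ uniformly from $[0,3/2]$, and accept if $y<w(g)$. The acceptance probability is $2/3$, and an accepted sample has law exactly $w\,d\mu$. To decide the comparison, evaluate $w(g)$ with $\Lambda=1,2,4,\dots$ until $y$ lies outside the error interval. Going beyond $\Lambda$ requires $|y-w(g)|\le3\Lambda^{5-T}$, which has probability at most $4\Lambda^{5-T}$. For a constant $T\ge a+6$, the expected cost of the comparison is
\[
\mco\Big(N^a\sum_{\Lambda=1,2,4,\dots}\Lambda^{a+5-T}\Big)=\mco(N^a).
\]
The expected number of independent trials is $3/2$, which completes the proof.
\end{proof}

\end{document}
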